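\documentclass{article}
\usepackage[paperwidth=7in, paperheight=10in, margin=.875in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}
\title{A traffic flow model with singular metric interaction: sharp uniqueness classes and micro-macro limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a transport equation for vehicular traffic whose velocity is a non-increasing continuous function of a weighted mean of the downstream density. We prove existence and uniqueness of bounded solutions for every non-increasing integrable kernel and every bounded initial density, and we show that the flow does not expand the $\infty$-Wasserstein distance. For the usual traffic velocities, uniqueness extends to all atomless measure solutions if and only if the kernel is bounded. For a kernel equal to $cz^{-\alpha}$ near the origin, it holds in $L^p$ if and only if $p\ge 1/(1-\alpha)$. We also estimate the error of particle approximations, obtaining the optimal order $1/n$ for bounded kernels and Lipschitz velocities.
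\end{abstract}

{\bf Keywords:} Non-local conservation laws, singular kernels, Wasserstein distance, non-uniqueness, traffic flow, micro-macro limits.

{\bf AMS:} Primary: 35L65, 35A02; Secondary: 35F25, 65M75, 90B20.

\section{Introduction}

This paper deals with the non-local traffic model of Blandin and Goatin \cite{BG}, in which the density of cars solves
\begin{equation}\label{e-cauchy}
\begin{cases}
\partial_t\rho+\partial_x\Big(\rho\,v\Big(\int_x^{\infty}w(y-x)\rho(t,y)\,dy\Big)\Big)=0,&x\in\R,\ t>0,\\
\rho(0,x)=\rho_0(x),&x\in\R.
\end{cases}
\end{equation}
Drivers slow down when the road ahead is crowded, and they react more to close cars than to distant ones. Thus both the velocity $v$ and the kernel $w$ are non-increasing. We ask how much of the theory follows from these two monotonicity properties.

Goatin and Rossi \cite{GR} proved that \eqref{e-cauchy} has a unique bounded weak solution, with no entropy condition, when $v$ is Lipschitz, $w$ is Lipschitz on its support $[0,\eta]$, and $\rho_0$ is a compactly supported $BV$ function. They also proved convergence of a particle method. Bounded data were then treated in \cite{KP}, and $BV$ kernels in \cite{CDKP} and, in any dimension, in \cite{CCS}; see also \cite[Thm.~2.2]{KP26}. Di Francesco, Fagioli and Radici \cite{DFR} allowed probability measures as data, for one-sided Lipschitz kernels and uniformly decreasing velocities. In dimension one, all these results require a bounded kernel and a locally Lipschitz $v$, so that bounded densities generate Lipschitz vector fields. For a kernel such as $z^{-\alpha}$, the field is in general only H\"older continuous, even if $v$ is affine.

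We work under the following hypotheses.
\begin{framed}
\noindent{\bf (H):} The function $v:[0,\infty)\to[0,\infty)$ is continuous and non-increasing. The kernel $w:(0,\infty)\to[0,\infty)$ is non-increasing, with $\int_0^\infty w=1$. The initial density $\rho_0\in L^\infty(\R)$ is non-negative.
\end{framed}
We take $w$ right-continuous, and we define $w(0)\in(0,\infty]$ and $v(\infty)$ as limits. For a non-negative measure $\mu$, and for $r,s\ge0$, we set
\begin{gather*}
S[\mu](x):=\int_{(x,\infty)}w(y-x)\,d\mu(y)\in[0,\infty],\\
K(r):=\int_0^rw(z)\,dz,\qquad \omega(s):=\sup_{a\ge0}\big(v(a)-v(a+s)\big).
\end{gather*}
Observe that $\omega(s)\to0$ as $s\to0$.

\begin{definition}\label{d-weak}
A weak solution of \eqref{e-cauchy} is a curve $(\mu_t)_{t\ge0}$ of non-negative Radon measures on $\R$, continuous in duality with $C_c(\R)$, such that $\mu_0=\rho_0\,dx$, the measure $\mu_t$ has no atoms for a.e.\ $t$, and
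\[
\int_0^\infty\!\!\int_\R\big(\partial_t\varphi+v(S[\mu_t])\,\partial_x\varphi\big)\,d\mu_t\,dt=0
\qquad\text{for all }\varphi\in C_c^\infty((0,\infty)\times\R).
\]
It is a bounded solution if $\mu_t=\rho(t)\,dx$ with $\|\rho(t)\|_{L^\infty}$ locally bounded in time.
\end{definition}

Atoms are excluded because the action of an atom on itself depends on a convention, see \cite{CCS,DFR}. Our first result removes all regularity assumptions on $w$, and all but continuity on $v$.

\begin{theorem}\label{t-main}
Let {\bf (H)} hold. Then \eqref{e-cauchy} has exactly one bounded solution $\rho$, and
\begin{equation}\label{e-max}
\operatorname{ess\,inf}\rho_0\le\rho(t,x)\le\operatorname{ess\,sup}\rho_0\qquad\text{for all $t\ge0$ and a.e.\ }x.
\end{equation}
Let $\rho'$ be the bounded solution for other data $v',w',\rho_0'$ satisfying {\bf (H)}. If $\rho_0,\rho_0'$ are probability densities, then for all $t\ge0$
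\begin{equation}\label{e-stab}
W_\infty(\rho(t),\rho'(t))\le W_\infty(\rho_0,\rho_0')+t\Big(\|v-v'\|_{L^\infty}+\omega\big(\|\rho_0'\|_{L^\infty}\|w-w'\|_{L^1}\big)\Big).
\end{equation}
\end{theorem}

In particular, the flow is non-expansive for $W_\infty$, whereas the stability estimates of \cite{GR,DFR} grow exponentially in time.

One would like to drop the word ``bounded'' from Theorem \ref{t-main}. Our second result determines the kernels for which this is possible.

\begin{theorem}\label{t-sharp}
Let {\bf (H)} hold, and let $\rho$ be the bounded solution.
\begin{itemize}
\item[(i)] If $w$ is bounded, then $\rho$ is the only weak solution.
\item[(ii)] If $1<p<\infty$ and
\begin{equation}\label{e-crit}
\int_0^1\frac{dr}{K(r)^p}=\infty,
\end{equation}
then $\rho$ is the only weak solution with a density in $L^p_{\rm loc}(\R)$ for a.e.\ $t$.
\end{itemize}
Assume now that $v(0)>0=v(1)$, that $\rho_0\neq0$ has compact support, and that $w$ is unbounded.
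\begin{itemize}
\item[(iii)] There is a continuum of weak solutions.
\item[(iv)] Let $\log w$ be convex near $0$. There is $r_0>0$, depending only on $w$, such that if $\supp\rho_0$ has diameter less than $r_0$, then there is an absolutely continuous weak solution different from $\rho$. Its density is bounded in $L^p(\R)$, uniformly in time, for every $p\in(1,\infty)$ for which \eqref{e-crit} fails.
\end{itemize}
\end{theorem}

For $w(z)=cz^{-\alpha}$ near the origin, with $0<\alpha<1$, uniqueness in $L^p$ thus holds exactly when $p\ge1/(1-\alpha)$, the critical exponent included. For $w(z)=c/(z\log^2z)$ near the origin, it fails for every finite $p$. Hence $L^\infty$ cannot be replaced by any other Lebesgue space in Theorem \ref{t-main}. We do not know whether \eqref{e-crit} is also necessary for kernels that are not log-convex near the origin.

The additional solutions describe a queue behind a leading car that has stopped on an empty road. The leader has zero mass, so the weak formulation does not see it, but through an unbounded kernel it still holds back its followers. This differs from the non-uniqueness in \cite{DFR}, which is caused by atoms in the initial datum. Data that are measures are not considered here.

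We use the quantile formulation of \eqref{e-cauchy}, as in \cite{DFR}, and the fact that it preserves order. The corresponding property of primitives is a known tool: it underlies the viscosity theory for fractional models of dislocations \cite{BKM} and the study of the local limit of \eqref{e-cauchy} in \cite{KP26}. The difficulty here is that a weak solution provides an equation for almost every quantile only, and Theorem \ref{t-sharp} shows that the exceptional ones matter. We therefore replace the maximum in the comparison argument by the largest average over sets of small measure.

The article is organized as follows. Section \ref{s-label} derives the quantile formulation. Section \ref{s-comp} proves the comparison principle, which gives all the uniqueness statements. In Section \ref{s-part} we construct solutions by a particle method, complete the proof of Theorem \ref{t-main}, and prove error estimates (Theorem \ref{t-conv}), including the optimal rate for the scheme of \cite{GR}. The non-uniqueness statements are proved in Section \ref{s-non}.

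\section{Quantiles and Wasserstein distances}\label{s-label}

From now on {\bf (H)} holds, and $V:=v(0)$. We denote by $\nu$ the measure $-dw$ on $(0,\infty)$, so that
\begin{equation}\label{e-nu}
w(z)=\nu((z,\infty)),\qquad K(r)=\int\min\{z,r\}\,d\nu(z).
\end{equation}
Monotonicity of $w$ gives $K(r)/r\to w(0)$ as $r\to0$, and
\begin{equation}\label{e-bath}
\int_0^\infty w(z)f(z)\,dz\le\Lambda K(h/\Lambda)\qquad\text{if }0\le f\le\Lambda,\quad\int_0^\infty f\le h.
\end{equation}

Fix a primitive $F_0$ of $\rho_0$. We label the cars by $m\in I:=(\inf F_0,\sup F_0)$, and we set $X_0(m):=\min\{x:F_0(x)\ge m\}$. For a non-decreasing $X:I\to\R$, define
\[
\cS[X](m):=\int_{I\cap(m,\infty)}w\big(X(m')-X(m)\big)\,dm'.
\]
If $X$ is strictly increasing and $\mu=X\#dm$ is the push-forward of the Lebesgue measure on $I$, then $\cS[X](m)=S[\mu](X(m))$.

\begin{proposition}\label{p-label}
Let $\mu$ be a weak solution. There is a map $X:[0,\infty)\times I\to\R$, non-decreasing and left-continuous in $m$ and $V$-Lipschitz in $t$, such that $X(0)=X_0$, $\mu_t=X(t)\#dm$ and
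\begin{equation}\label{e-lag}
\partial_tX(t,m)=v\big(\cS[X(t)](m)\big)\qquad\text{for a.e. }(t,m).
\end{equation}
If $\mu$ is a bounded solution, then $\partial_tX=v(S[\mu_t](X))$ for all $(t,m)$.
\end{proposition}

We call $X$ the \emph{quantile map} of $\mu$.

\begin{proof}
Set $b:=v(S[\mu_t])\in[0,V]$. Fix $\psi\in C_c^\infty(\R)$ with integral one, and let $F(t,\cdot)$ be the right-continuous primitive of $\mu_t$ normalized by
\begin{equation}\label{e-F}
\int\psi F(t)\,dx=\int\psi F_0\,dx-\int_0^t\!\!\int\psi\,b\,d\mu_s\,ds.
\end{equation}
By the weak formulation, \eqref{e-F} also holds when $\psi$ is the derivative of a test function. Hence it holds for every test function. Mollifying in space with a standard kernel $\psi_\eps$, we obtain a locally Lipschitz function $F_\eps$ with
\[
\partial_tF_\eps=-(b\mu_t)*\psi_\eps,\qquad 0\le-\partial_tF_\eps\le V\partial_xF_\eps .
\]
It follows that $F(s,x-V(t-s))\le F(t,x)\le F(s,x)$ for $s\le t$. In particular, $F(t,\pm\infty)$ do not depend on $t$, and $\mu=0$ if $\rho_0=0$. The map $X(t,m):=\min\{x:F(t,x)\ge m\}$ then has all the required properties, except possibly \eqref{e-lag}.

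Let $\beta\in C^1(\R)$ with $\beta'\in C_c(I)$. The chain rule gives
\[
\int\big(\beta(F_\eps(t))-\beta(F_\eps(0))\big)\,dx=-\int_0^t\!\!\int\beta'(F_\eps)\,(b\mu_s)*\psi_\eps\,dx\,ds,
\]
and the integrands vanish outside a fixed compact set. For a.e.\ $s$ the function $F(s,\cdot)$ is continuous. For such $s$, we have $F_\eps(s)\to F(s)$ locally uniformly, $F(s,X(s,m))=m$, and $X(s)$ is strictly increasing. Let $\eps\to0$, and apply Fubini's theorem on the left-hand side. We find
\[
\int_I\beta'(m)\big(X(t,m)-X_0(m)\big)\,dm=\int_I\beta'(m)\int_0^tb(s,X(s,m))\,ds\,dm,
\]
which proves \eqref{e-lag}.

If $\mu$ is bounded, its density is weakly-$*$ continuous in time. Since $w\in L^1$, the field $b$ is then continuous. The identity $X(t,m)=X_0(m)+\int_0^tb(s,X(s,m))\,ds$ extends to every $m$ by left-continuity.
\end{proof}

Conversely, let $I$ be bounded, and let $X$ be Lipschitz in $t$ and strictly increasing in $m$, with $X(0)=X_0$. If \eqref{e-lag} holds, then $X(t)\#dm$ is a weak solution, as one sees by differentiating $\varphi(t,X(t,m))$.

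For probability measures we take $I=(0,1)$. We recall that the Wasserstein distances between two such measures, with quantiles $X$ and $Y$, are given by (see \cite[Ch.~2]{San}, and let $p\to\infty$ for the last case)
\begin{equation}\label{e-W}
W_p=\|X-Y\|_{L^p(0,1)},\qquad 1\le p\le\infty.
\end{equation}

\section{Transport equations with monotone interaction kernels}\label{s-comp}

In this section, we compare an arbitrary weak solution with a bounded one. One inequality always holds. The other one holds when small groups of cars have little effect on their own members. To make this precise, for a quantile map $X$ and a measurable set $A\subset I$ we put
\[
e_A(t,m):=\int_{A\cap(m,\infty)}w\big(X(t,m')-X(t,m)\big)\,dm'.
\]

\begin{definition}\label{d-diff}
A quantile map $X$ is diffuse if the following holds for all $T,\eps>0$ and all $J\subset I$ with $X([0,T]\times J)$ bounded. There are arbitrarily small $h>0$ and measurable sets $G=G_h\subset[0,T]$, with $|[0,T]\setminus G|\le\eps$, such that
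\[
|\{m\in A:\ e_A(t,m)>\eps\}|\le\eps h\qquad\text{whenever }t\in G,\ A\subset J,\ |A|=h.
\]
\end{definition}

\subsection{The comparison principle}

\begin{proposition}\label{p-comp}
Let $X$ be the quantile map of a weak solution. Let $Y$ be the quantile map of a bounded solution, possibly for another velocity and kernel, with the same label interval $I$. Assume that $X(0)-Y(0)$ is bounded, and that $|\partial_tY-v(\cS[Y])|\le\theta$ a.e.\ for some $\theta\ge0$. Then, for all $T>0$,
\begin{equation}\label{e-c1}
\sup_I\,(X-Y)(T)\le\sup_I\,(X-Y)(0)+\theta T.
\end{equation}
If $X$ is diffuse, then also
\begin{equation}\label{e-c2}
\sup_I\,(Y-X)(T)\le\sup_I\,(Y-X)(0)+\theta T.
\end{equation}
\end{proposition}

\begin{proof}
Let $R$ bound the density of $Y(t)\#dm$ on $[0,T]$. Fix $\delta\in(0,1/2)$ and $\sigma\in\{1,-1\}$, and set
\[
u:=\sigma(X-Y)-\delta\sqrt{1+Y^2}.
\]

{\bf Step 1.} We define an averaged maximum of $u$. Fix a compact interval $J_0\subset I$ of positive length. Since $X-Y$ is bounded on $[0,T]\times I$, we can choose $N$ so large that, on $[0,T]$, all values of $u$ outside $J:=\{m:|Y(0,m)|\le N\}$ are smaller than all its values on $J_0$. Then $|J|\le2RN$, and $X([0,T]\times J)$ is bounded.

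Let $0<h<|J_0|$. For each $t$, choose $A_t\subset J$ with $|A_t|=h$ and
\begin{equation}\label{e-At}
u(t,m')\le u(t,m)\qquad\text{for all }m\in A_t,\ m'\in I\setminus A_t.
\end{equation}
Such a set is obtained by completing a strict superlevel set with a part of the corresponding level set. The function
\[
D(t):=\frac1h\int_{A_t}u(t,m)\,dm=\max_{|A|=h}\frac1h\int_Au(t,m)\,dm
\]
is Lipschitz. Moreover $D(s)\ge\frac1h\int_{A_t}u(s,m)\,dm$, with equality for $s=t$. Hence, for a.e.\ $t$,
\begin{equation}\label{e-D}
D'(t)=\frac1h\int_{A_t}\partial_tu\,dm\le\frac1h\int_{A_t}\sigma\big(v(\cS[X])-v(\cS[Y])\big)\,dm+\theta_\delta,
\end{equation}
where $\theta_\delta:=\theta+\delta(V+\theta)$. We also have $D(0)\le\sup_I\sigma(X-Y)(0)$. Finally, left-continuity gives $\liminf_{h\to0}D(T)\ge u(T,m)$ for every $m\in I$.

Let $m\in A_t$ and $m'\notin A_t$ with $m'>m$. Write $\Delta X:=X(t,m')-X(t,m)$, and similarly for $Y$. By \eqref{e-At},
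\begin{equation}\label{e-Delta}
\sigma(\Delta X-\Delta Y)\le\delta\,\Delta Y.
\end{equation}

{\bf Step 2.} Take $\sigma=1$, so that $\Delta X\le(1+\delta)\Delta Y$. By \eqref{e-bath}, the labels in $A_t$ contribute at most $RK(h/R)$ to $\cS[Y](m)$. Therefore, for $m\in A_t$,
\begin{align*}
\cS[Y](m)-\cS[X](m)&\le RK(h/R)+R\int_0^\infty\big(w(z)-w((1+\delta)z)\big)\,dz\\
&\le RK(h/R)+R\delta .
\end{align*}
Thus \eqref{e-D} gives $D'\le\omega(RK(h/R)+R\delta)+\theta_\delta$. Integrating, and letting first $h\to0$ and then $\delta\to0$, we obtain \eqref{e-c1}.

{\bf Step 3.} Take $\sigma=-1$, so that $\Delta X\ge(1-\delta)\Delta Y$. For $m\in A_t$,
\begin{align*}
\cS[X](m)&\le e_{A_t}(t,m)+\cS[Y](m)+R\int_0^\infty\big(w((1-\delta)z)-w(z)\big)\,dz\\
&\le e_{A_t}(t,m)+\cS[Y](m)+2R\delta .
\end{align*}
Fix $\eps>0$, and take $h$ and $G$ from Definition \ref{d-diff}. The average in \eqref{e-D} is at most $\omega(\eps+2R\delta)+V\eps$ for $t\in G$, and at most $V$ otherwise. Hence
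\[
D(T)\le D(0)+T\big(\omega(\eps+2R\delta)+V\eps+\theta_\delta\big)+V\eps .
\]
Letting $h\to0$ along admissible values, and then $\eps,\delta\to0$, we obtain \eqref{e-c2}.
\end{proof}

\subsection{Classes of diffuse solutions}

\begin{proposition}\label{p-diff}
The quantile map of a weak solution $\mu$ is diffuse in each of the following cases:
\begin{itemize}
\item[(a)] $\mu$ is a bounded solution;
\item[(b)] $w$ is bounded;
\item[(c)] $1<p<\infty$, condition \eqref{e-crit} holds, and $\mu_t$ has a density $\rho(t)\in L^p_{\rm loc}(\R)$ for a.e.\ $t$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $|A|=h$. In case (a), \eqref{e-bath} gives $e_A\le RK(h/R)$, where $R$ bounds the density. In case (b) we have $e_A\le w(0)h$. It remains to prove (c) for unbounded $w$. Fix $T,\eps,J$, and a bounded open interval $B\supset X([0,T]\times J)$.

{\bf Step 1.} We choose $h$ and $G$. Take $N<\infty$ and $G_0\subset[0,T]$ such that $|[0,T]\setminus G_0|\le\eps/2$ and $\int_B\rho(t)^p\le N$ for $t\in G_0$. With $\gamma:=\eps^2/2$, define for $\Lambda>0$
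\begin{gather*}
g(t,\Lambda):=\int_{B\cap\{\rho(t)>\Lambda\}}\rho(t)\,dx,\\
r(\Lambda):=|\{z\in(0,1):\gamma/K(z)>\Lambda\}|,\qquad h(\Lambda):=\Lambda r(\Lambda).
\end{gather*}
For large $\Lambda$ we have $\Lambda K(r(\Lambda))=\gamma$. Hence $h=\gamma r/K(r)\to0$ as $\Lambda\to\infty$, because $w$ is unbounded. By Fubini's theorem,
\begin{align*}
\int_0^\infty\Lambda^{p-2}\int_{G_0}g(t,\Lambda)\,dt\,d\Lambda&\le\frac{TN}{p-1},\\
\int_0^\infty\Lambda^{p-2}h(\Lambda)\,d\Lambda&=\frac{\gamma^p}p\int_0^1\frac{dz}{K(z)^p}=\infty .
\end{align*}
Since $r\le1$, the divergence occurs at $\Lambda=\infty$. So there are arbitrarily large $\Lambda$ with $\int_{G_0}g(t,\Lambda)\,dt\le\eps^2h(\Lambda)/4$. For such $\Lambda$, set $h:=h(\Lambda)$ and $G:=\{t\in G_0:g(t,\Lambda)\le\eps h/2\}$. Markov's inequality gives $|[0,T]\setminus G|\le\eps$.

{\bf Step 2.} Let $t\in G$ and $A\subset J$ with $|A|=h$. Set $A_1:=\{m\in A:\rho(t,X(t,m))\le\Lambda\}$, so that $|A\setminus A_1|\le\eps h/2$. The push-forward by $X(t)$ of the Lebesgue measure on $A_1$ has density at most $\Lambda$ and mass at most $h$. Applying \eqref{e-bath} to the inner integral, we get
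\begin{align*}
\int_{A_1}e_A(t,m)\,dm&=\int_A\int_{A_1\cap(-\infty,m')}w\big(X(t,m')-X(t,m)\big)\,dm\,dm'\\
&\le h\,\Lambda K(h/\Lambda)=\gamma h .
\end{align*}
Hence $|\{m\in A_1:e_A(t,m)>\eps\}|\le\eps h/2$, which concludes the proof.
\end{proof}

Apply Propositions \ref{p-comp} and \ref{p-diff} with $X(0)=Y(0)$ and $\theta=0$. This proves uniqueness in Theorem \ref{t-main}. It also proves parts (i) and (ii) of Theorem \ref{t-sharp}, once the bounded solution has been constructed.

\begin{remark}
By \eqref{e-c1}, no car of any weak solution is ever ahead of the same car in the bounded solution. This agrees with Ansorge's interpretation \cite{An} of the entropy condition for the local model as the impulse of drivers to move on.
\end{remark}

\section{Finite dimensional approximation: the micro-macro limit}\label{s-part}

In this section $\rho_0$ has compact support and mass $M>0$, unless otherwise stated, and $R:=\|\rho_0\|_{L^\infty}$. We take $I=(0,M)$ and extend quantile maps to $m=0$ and $m=M$ by their one-sided limits. For $n\ge1$, let $h:=M/n$ and $m_i:=ih$.

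Given $x=(x_0,\dots,x_n)$ with $x_0<\dots<x_n$, let $\rho^x$ equal $h/(x_{i+1}-x_i)$ on each cell $(x_i,x_{i+1})$, and zero elsewhere. Set
\[
S_i(x):=S[\rho^x](x_i)=h\sum_{j=i}^{n-1}\int_0^1w\big((1-s)(x_j-x_i)+s(x_{j+1}-x_i)\big)\,ds .
\]
This is a continuous, non-increasing function of the differences $x_j-x_i$ with $j>i$, and $S_n=0$. We consider the non-local follow-the-leader system of Ridder and Shen \cite{RS}:
\begin{equation}\label{e-ftl}
\dot x_i=v(S_i(x)),\qquad x_i(0)=X_0(m_i),\qquad i=0,\dots,n.
\end{equation}

We shall repeatedly use an elementary fact. The minimum or maximum of finitely many Lipschitz functions is Lipschitz, and at a.e.\ time its derivative equals that of any function realizing it.

\subsection{Preservation of the minimal distance}

\begin{proposition}\label{p-gap}
System \eqref{e-ftl} has a global solution, and every solution satisfies $x_{i+1}(t)-x_i(t)\ge h/R$.
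\end{proposition}

\begin{proof}
Local solutions exist by Peano's theorem, and the inequality holds at $t=0$. Let $(x_i,x_{i+1})$ be a shortest cell, and let $\Theta$ be its density. The function $f:=\Theta-\rho^x$ is non-negative and vanishes on this cell. Since $w(y-x_i)\le w(y-x_{i+1})$ for $y>x_{i+1}$, we have $S[f](x_i)\le S[f](x_{i+1})$. As $S[\rho^x]=\Theta-S[f]$, this gives $S_i\ge S_{i+1}$ and $\dot x_i\le\dot x_{i+1}$. Thus the minimal distance is non-decreasing, and solutions are global.
\end{proof}

\subsection{Convergence to a solution of \eqref{e-cauchy}}

The next lemma imposes no equation on the leader $x_n$, since it will also be used in Section \ref{s-non}.

\begin{lemma}\label{l-lim}
For each $n$, let $x_0(t)<\dots<x_n(t)$ satisfy $x_i(0)=X_0(m_i)$ and $0\le\dot x_i\le V$. Let $X^n(t,\cdot)$ be non-decreasing on $[0,M]$, with $X^n(t,m_i)=x_i(t)$ and
\[
\dot x_i=v\big(\cS[X^n(t)](m_i)\big)\qquad\text{for }i<n.
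\]
Then there are a subsequence, a set $I'\subset I$ with countable complement, and a map $X$ with the following properties. The map $X$ is $V$-Lipschitz in $t$, non-decreasing in $m$ and continuous at the labels of $I'$, and $X(0)=X_0$. For every $t$, we have $X^n(t,m^n)\to X(t,m)$ whenever $m^n\to m\in I'$. Moreover, for $m\in I'$ and $m^n:=h\lfloor m/h\rfloor$,
\begin{gather}
\cS[X(t)](m)\le\liminf_{n\to\infty}\cS[X^n(t)](m^n),\label{e-fatou}\\
X(t,m)\le X_0(m)+\int_0^tv\big(\cS[X(s)](m)\big)\,ds.\label{e-sub}
\end{gather}
Suppose in addition that for each $t$ and $m\in I'$ there is $c>0$ such that
\begin{equation}\label{e-dom}
X^n(t,m^n+s)-X^n(t,m^n)\ge cs\qquad\text{for $0<s<M-m^n$ and large }n.
\end{equation}
Then $X(t)\#dm$ is a weak solution.
\end{lemma}

\begin{proof}
By the Ascoli--Arzel\`a theorem and a diagonal argument, $x_{\lfloor m/h\rfloor}(t)$ converges locally uniformly in $t$ for every rational $m\in I$. Let $X(t,m)$ be the supremum of these limits over rational labels smaller than $m$. If $X(t,\cdot)$ jumps at $m$ for some $t$, it does so for a rational $t$. Hence only countably many labels are ever jump points, and we let $I'$ consist of the others. Convergence at $m\in I'$ follows from monotonicity.

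Since $w$ is lower semicontinuous on $[0,\infty)$, Fatou's lemma applied to
\[
\cS[X^n(t)](m^n)=\int_0^{M-m^n}w\big(X^n(t,m^n+s)-X^n(t,m^n)\big)\,ds
\]
gives \eqref{e-fatou}. Then \eqref{e-sub} follows because $v$ is bounded, continuous and non-increasing.

Under \eqref{e-dom}, the map $X(t)$ is strictly increasing, and the integrand above is dominated by $w(cs)$. It converges for all but countably many $s$, since $w$ has countably many jumps. Thus $\cS[X^n(t)](m^n)\to\cS[X(t)](m)$, and equality holds in \eqref{e-sub}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Uniqueness was proved in Section \ref{s-comp}.

{\bf Step 1.} Let $\rho_0$ have compact support. Apply Lemma \ref{l-lim} to the piecewise affine interpolation $X^n$ of a solution of \eqref{e-ftl}. By Proposition \ref{p-gap}, the slope of $X^n(t)$ is at least $1/R$. Hence \eqref{e-dom} holds, and the limit is a weak solution with density at most $R$.

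{\bf Step 2.} For general $\rho_0$, let $\rho^N$ be the solution with datum $\rho_0\chi_{[-N,N]}$. Then $0\le\rho^N\le\|\rho_0\|_{L^\infty}$, and the maps $t\mapsto\int\phi\,\rho^N(t)\,dx$ are equi-Lipschitz for each test function $\phi$. Along a subsequence, $\rho^N(t)$ therefore converges weakly-$*$ to some $\rho(t)$ for every $t$. Since $w\in L^1$, we have $v(S[\rho^N(t)])\to v(S[\rho(t)])$ pointwise and boundedly. So we can pass to the limit in the weak formulation. This proves existence and the upper bound in \eqref{e-max}.

{\bf Step 3.} If $\rho_0\ge c>0$, then $I=\R$. For $s>0$, the map $X(t,m+s)$ is the quantile map of $\rho$ associated with the primitive $F_0-s$. Proposition \ref{p-comp} gives $X(t,m+s)-X(t,m)\le s/c$ for all $m$ and $s$, that is, $\rho(t)\ge c$.

Finally, the quantile map $Y$ of $\rho'$ satisfies the assumption of Proposition \ref{p-comp} with $\theta=\|v-v'\|_{L^\infty}+\omega(\|\rho_0'\|_{L^\infty}\|w-w'\|_{L^1})$. Then \eqref{e-stab} follows from \eqref{e-c1}, \eqref{e-c2} and \eqref{e-W}.
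\end{proof}

\begin{remark}
Continuity of $v$ is needed for continuous dependence on the data. Let $v$ jump at $s_0>0$, let $w=\chi_{(0,1)}$, and let $\rho_0$ be non-constant and $1$-periodic with mean $s_0$. The solutions $\lambda\rho_0(x-v(\lambda s_0)t)$ have different limits as $\lambda\uparrow1$ and $\lambda\downarrow1$.
\end{remark}

\subsection{Error estimates}

We now take $M=1$. Besides \eqref{e-ftl}, we consider the scheme of \cite{GR}. There $v$ is Lipschitz, $w$ is Lipschitz on $[0,\eta]$ and vanishes beyond $\eta$, and $\ell:=1/(nR)$. The continuous kernel $w_\ell$ equals $w$ on $[0,\eta]$, vanishes outside $[-\ell/2,\eta+\ell/2]$, and is affine on the two remaining intervals. The particles start from $x_i(0)=X_0(m_i)$, for $i=1,\dots,n$, and solve
\begin{equation}\label{e-GR}
\dot x_n=v(0),\qquad\dot x_i=v\Big(\frac1n\sum_{j=1}^nw_\ell(x_j-x_i)\Big)\quad\text{for }i<n.
\end{equation}
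In \cite[Section~4]{GR} it is shown that $x_{i+1}-x_i\ge\ell$ at all times, and convergence is stated without a rate.

\begin{theorem}\label{t-conv}
Let {\bf (H)} hold, and let $\rho_0$ be a probability density whose support has diameter $d<\infty$. Let $\rho$ be the bounded solution and $X$ its quantile map. Set $\delta_n:=RK(1/(nR))$ for system \eqref{e-ftl}, and $\delta_n:=5w(0)/(4n)$ for system \eqref{e-GR}. Then, for all $n\ge1$ and $t\ge0$,
\begin{gather}
\max_i|x_i(t)-X(t,i/n)|\le t\,\omega(\delta_n),\label{e-err}\\
W_1\Big(\frac1n\sum_{i=1}^n\delta_{x_i(t)},\rho(t)\Big)\le t\,\omega(\delta_n)+\frac{d+Vt}n.\label{e-err1}
\end{gather}
\end{theorem}

\begin{proof}
Set $y_i(t):=X(t,m_i)$. By Proposition \ref{p-label}, $\dot y_i=v(S[\rho(t)](y_i))$. This includes $i=0$ and $i=n$, because the field is continuous. In \eqref{e-GR}, the terms with $j<i$ vanish. So this system also reads $\dot x_i=v(S_i(x))$, now with $S_n:=0$ and $S_i(x):=h\sum_{j\ge i}w_\ell(x_j-x_i)$ for $i<n$. In both cases, $S_i$ is non-increasing in the differences $x_j-x_i$ with $j>i$.

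{\bf Step 1.} We prove that
\begin{equation}\label{e-cons}
|S_i(y(t))-S[\rho(t)](y_i(t))|\le\delta_n .
\end{equation}
Consider first \eqref{e-ftl}. The distribution functions $F$ of $\rho(t)$ and $F^y$ of $\rho^{y}$ agree at the points $y_j$, so $|F-F^y|\le h$. Both are non-decreasing and $R$-Lipschitz. By \eqref{e-nu} we have $S[\rho(t)](y_i)=\int(F(y_i+z)-F(y_i))\,d\nu(z)$, and similarly for $\rho^y$. The left-hand side of \eqref{e-cons} is thus at most $\int\min\{h,Rz\}\,d\nu(z)=RK(h/R)$.

For \eqref{e-GR}, the case $i=n$ is trivial. For $i<n$, monotonicity shows that the sum $S_i(y)$ exceeds $\int_{m_i}^1w_\ell(X(t,m)-y_i)\,dm$ by an amount in $[0,hw(0)]$. In turn, this integral exceeds $S[\rho(t)](y_i)$ by an amount in $[0,Rw(\eta)\ell/4]\subset[0,hw(0)/4]$.

{\bf Step 2.} If $i$ maximizes $x_i-y_i$, then $x_j-x_i\le y_j-y_i$ for all $j$. Hence $S_i(x)\ge S_i(y)$, and \eqref{e-cons} gives $\dot x_i-\dot y_i\le\omega(\delta_n)$. The same argument applies to the maximum of $y_i-x_i$, and \eqref{e-err} follows. Moving the mass of each interval $(y_{i-1},y_i)$ to $y_i$ costs at most $(y_n-y_0)/n\le(d+Vt)/n$, which gives \eqref{e-err1}.
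\end{proof}

\begin{remark}
If $v$ is Lipschitz and $w$ is bounded, the right-hand side of \eqref{e-err1} is $O((1+t)/n)$. The order in $n$ is optimal. Indeed, at least half of the mass of $\rho(t)$ lies at distance $1/(4nR)$ or more from any $n$ given points, so the error is at least $1/(8nR)$. For Lipschitz $v$ and $w(z)=cz^{-\alpha}$ near $0$, we obtain the order $n^{\alpha-1}$, which we do not claim to be optimal.
\end{remark}

\section{Non-uniqueness for unbounded interaction kernels}\label{s-non}

In this section, we assume that $w$ is unbounded, that $V>0$ and $v=0$ on $[1,\infty)$, and that $\rho_0$ has compact support and mass $M>0$. We keep the notation of Section \ref{s-part}, and we translate the road so that $\max\supp\rho_0=0$. In the bounded solution the leader sees an empty road, hence
\begin{equation}\label{e-front}
\max\supp\rho(t)=Vt .
\end{equation}
We construct weak solutions that remain supported in $(-\infty,0]$, by stopping the leader of the particle system.

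\subsection{Arbitrary unbounded kernels}

The main issue is that, in the limit, particles could be slowed down by clusters that are too small to be seen in the limit measure. We exclude this by finding scales at which the cars are well separated. The following fact, of a kind familiar from the theory of subordinators, provides such scales.

\begin{lemma}\label{l-div}
For every $b>0$ it holds $\displaystyle\int_{(0,b]}\frac{r}{K(r)}\,d\nu(r)=\infty$.
\end{lemma}

\begin{proof}
Otherwise, the integral is at most $1/4$ for some small $b$. For $r\le b$, \eqref{e-nu} then gives
\[
K(r)=rw(r)+\int_{(0,r]}z\,d\nu(z)\le rw(r)+K(r)/4,
\]
so that $K(r)\le2rw(r)$. For $0<a<b$ we deduce
\[
\frac14\ge\int_{(a,b]}\frac{d\nu(r)}{2w(r)}\ge\frac{w(a)-w(b)}{2w(a)}.
\]
The last term tends to $1/2$ as $a\to0$, a contradiction.
\end{proof}

\begin{proposition}\label{p-stop}
There is a weak solution with $\supp\mu_t\subset(-\infty,0]$ for all $t\ge0$.
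\end{proposition}

\begin{proof}
{\bf Step 1.} Consider \eqref{e-ftl} with the last equation replaced by $\dot x_n=0$. Initially $S_i\le R$. As long as $S_i>1$, the particle $x_i$ is at rest and those ahead do not move backwards, so $S_i$ does not increase. Hence
\begin{equation}\label{e-Sbound}
h\,\frac{K(x_{i+1}-x_i)}{x_{i+1}-x_i}\le S_i(x(t))\le R_*:=\max\{1,R\}\qquad\text{for }i<n.
\end{equation}
Since $K(r)/r\to\infty$ as $r\to0$, there are no collisions and solutions are global.

Apply Lemma \ref{l-lim} to the piecewise affine interpolations $X^n$. The limit satisfies $X\le0$. By \eqref{e-fatou} and \eqref{e-Sbound}, $\cS[X(t)]\le R_*$ on $I'$. As $w(0)=\infty$, it follows that $X(t)$ is strictly increasing for every $t$. It remains to prove the inequality opposite to \eqref{e-sub}, for a.e.\ $m$.

{\bf Step 2.} Fix $T>0$. Since $\cS[X(t)]\le R_*$, Fubini's theorem shows that a.e.\ $m\in I'$ satisfies
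\begin{equation}\label{e-back}
\int_0^T\!\!\int_0^mw\big(X(t,m)-X(t,m')\big)\,dm'\,dt<\infty .
\end{equation}
Fix such an $m$ and $\eps>0$. Set $\kappa=\kappa(r):=\eps r/K(r)$, which tends to $0$ with $r$. For small $r$, define
\[
B_r:=\{t\in[0,T]:\ X(t,m)-X(t,m-\kappa)<r\}.
\]
By \eqref{e-nu}, the inner integral in \eqref{e-back} equals
\[
\int|\{m'\in(0,m):X(t,m)-X(t,m')<r\}|\,d\nu(r).
\]
For $t\in B_r$, the integrand is at least $\kappa(r)$. Hence $\int_{(0,b]}\kappa(r)|B_r|\,d\nu(r)<\infty$ for small $b$. By Lemma \ref{l-div}, $|B_r|\to0$ along a sequence $r\to0$.

{\bf Step 3.} Fix a small $r$, choose $m_-\in I'\cap(m-2\kappa,m-\kappa)$, and set $a:=r/(4\kappa)$. For large $n$, let $i_-$ and $i_+$ be the first and last indices with $m_i\in[m_-,m]$. Define
\[
Z^n(t):=\min_{i_-\le i\le i_+}\big(x_i(t)-a(m_i-m_{i_-})\big).
\]
Then $x_{i_-}-r/2\le Z^n\le x_{i_-}$. If $i$ realizes the minimum, then
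\[
x_i\le x_{i_-}+r/2,\qquad x_j-x_i\ge a(m_j-m_i)\quad\text{for }i\le j\le i_+ .
\]
The labels up to $m_{i_+}$ therefore contribute to $S_i$ at most
\[
\int_0^{2\kappa}w(as)\,ds=\frac{4\kappa K(r/2)}{r}\le4\eps .
\]
The remaining labels contribute at most
\[
E^n(t):=\int_{m_{i_+}}^Mw\Big(\big(X^n(t,m')-x_{i_-}(t)-r/2\big)^+\Big)\,dm'.
\]
Thus $\dot Z^n\ge v(4\eps+E^n)\ge0$ for a.e.\ $t$.

Let $t\in[0,T]\setminus B_r$, so that $X(t,m)-X(t,m_-)\ge r$. For large $n$, the integrand of $E^n(t)$ is then bounded by $w(r/4)$. For $m'\in I'$ with $m'>m$, the argument of $w$ converges to a number larger than $X(t,m')-X(t,m)$. Hence $\limsup_nE^n(t)\le\cS[X(t)](m)$. Integrating $\dot Z^n$ and using Fatou's lemma, we obtain for $t\le T$
\[
X(t,m_-)-X_0(m_-)+\frac r2\ge\int_{[0,t]\setminus B_r}v\big(4\eps+\cS[X(s)](m)\big)\,ds .
\]
Let $r\to0$ along the sequence of Step 2, so that $m_-\to m$, and then let $\eps\to0$. This gives the inequality opposite to \eqref{e-sub}, and so $X(t)\#dm$ is a weak solution.
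\end{proof}

\begin{proof}[Proof of Theorem \ref{t-sharp} (iii)]
Given $\tau\ge0$, follow the bounded solution up to time $\tau$. Then continue with the solution of Proposition \ref{p-stop} for the datum $\rho(\tau)$, suitably translated. By \eqref{e-front}, the rightmost point ever reached by this weak solution is $V\tau$. Different values of $\tau$ thus give different solutions.
\end{proof}

\subsection{Log-convex kernels}

To estimate the density of the queue, we use a stationary profile as a barrier. Its existence is classical, see \cite[Ch.~11]{SSV}. For $w(z)=cz^{-\alpha}$ it is a multiple of $z^{\alpha-1}$. We include a proof, based on Kaluza's argument \cite{Ka}.

\begin{lemma}\label{l-k}
Let $\log w$ be convex near $0$. There are $r_0\in(0,1)$ and a positive, non-increasing function $k\in L^1(0,r_0)$ such that
\begin{equation}\label{e-k}
\int_0^rk(s)\,w(r-s)\,ds=1\qquad\text{for all }r\in(0,r_0).
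\end{equation}
In particular, $k\le1/K$.
\end{lemma}

\begin{proof}
Take $r_0<1$ with $w$ positive and log-convex on $(0,2r_0)$. Let $\tau:=r_0/N$ and $a_j:=w((j+1)\tau)$ for $0\le j<N$. The ratios $a_{j+1}/a_j$ are non-decreasing and at most $1$. Define $c_j$ by $\sum_{l=0}^jc_la_{j-l}=1$, and set $d_l:=c_{l-1}-c_l$. Subtracting consecutive equations gives, for $j\ge1$,
\[
c_ja_0=\sum_{l<j}c_l(a_{j-1-l}-a_{j-l}),\qquad c_0a_j=\sum_{l=1}^jd_la_{j-l}.
\]
The first identity shows that $c_j\ge0$. The second gives $d_1\ge0$ and
\[
d_{j+1}a_0=\sum_{l=1}^jd_l\Big(a_{j-l}\frac{a_{j+1}}{a_j}-a_{j+1-l}\Big),
\]
so $d_j\ge0$ by induction. Moreover, $\sum_jc_j\le1/w(r_0)$.

By Helly's theorem, the measures $\sum_jc_j\delta_{j\tau}$ converge along a subsequence to $c\,\delta_0+k\,dz$, with $k\ge0$ non-increasing and integrable. Their convolution with the step function equal to $a_j$ on $[j\tau,(j+1)\tau)$ is $1$ on $(0,r_0)$. These step functions converge to $w$ in $L^1(0,r_0)$. Hence $cw+k*w=1$ a.e., and $c=0$ because $w$ is unbounded. Since $k$ and $w$ are integrable and bounded outside any neighborhood of $0$, the function $k*w$ is continuous on $(0,r_0)$, and \eqref{e-k} follows. After reducing $r_0$, we may assume $k>0$. Finally, \eqref{e-k} gives $k(r)K(r)\le1$.
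\end{proof}

\begin{proof}[Proof of Theorem \ref{t-sharp} (iv)]
Let $\supp\rho_0\subset(-r_0,0]$. Set $q(x):=k(-x)$ on $(-r_0,0)$, and $q:=0$ on $[0,\infty)$. On $(-r_0,0)$, the function $q$ is non-decreasing and $S[q]=1$.

{\bf Step 1.} We adapt the particle system to $q$. For $-r_0<x_0<\dots<x_n=0$, set $g_i:=\int_{x_i}^{x_{i+1}}q$. Let $\rho^x$ now equal $(h/g_i)\,q$ on the cell $(x_i,x_{i+1})$, and zero outside $[x_0,0]$. Consider
\[
\dot x_i=v\big(S[\rho^x](x_i)\big)\quad\text{for }i<n,\qquad x_n=0,\qquad x_i(0)=X_0(m_i).
\]
The right-hand side is continuous, so local solutions exist. Initially $h/g_i\le R/k(r_0-)$, where we may assume $k(r_0-)>0$ by reducing $r_0$ once more.

Let $i$ minimize $g_i$, and suppose that $\Theta:=h/g_i>1$. If $i=n-1$, then $S[\rho^x](x_i)=\Theta>1$, so $\dot x_i=0$ and $\dot g_i=0$. If $i<n-1$, the function $f:=\Theta q-\rho^x$ is non-negative and vanishes on $(x_i,x_{i+1})$. Moreover $S[\rho^x]=\Theta-S[f]$ at $x_i$ and at $x_{i+1}$. As in Proposition \ref{p-gap}, we deduce $\dot x_{i+1}\ge\dot x_i\ge0$. Since $q$ is non-decreasing, for a.e.\ such time
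\[
\dot g_i=q(x_{i+1}+)\,\dot x_{i+1}-q(x_i+)\,\dot x_i\ge0 .
\]
Hence $\min\{h,g_0,\dots,g_{n-1}\}$ is non-decreasing. As $q$ is integrable, there are no collisions. Solutions are therefore global, and
\begin{equation}\label{e-bar}
\rho^{x(t)}\le\Theta_*\,q,\qquad\Theta_*:=\max\{1,R/k(r_0-)\}.
\end{equation}

{\bf Step 2.} Apply Lemma \ref{l-lim} to the quantile maps $X^n(t)$ of $\rho^{x(t)}$. Fix $m\in I'$. The mass ahead of the label $m^n$ is at least $M-m$. By \eqref{e-bar}, we thus have $X^n(t,m^n)\le-2\zeta$ for some $\zeta>0$ independent of $n$. On $(-r_0,-\zeta]$ the density is at most $\Theta_*k(\zeta)$, so
\[
X^n(t,m^n+s)-X^n(t,m^n)\ge\min\Big\{\zeta,\ \frac{s}{\Theta_*k(\zeta)}\Big\}.
\]
This implies \eqref{e-dom}, and the limit $\mu_t$ is a weak solution.

The measure $\mu_t$ is the weak limit of $\rho^{x(t)}dx$. By \eqref{e-bar}, it has a density bounded by $\Theta_*k(-x)\le\Theta_*/K(-x)$ on $(-r_0,0)$, and it vanishes elsewhere. It is therefore bounded in $L^p(\R)$, uniformly in time, whenever \eqref{e-crit} fails. By \eqref{e-front}, it differs from $\rho$.
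\end{proof}

\begin{thebibliography}{99}

\bibitem{An} R.~Ansorge, What does the entropy condition mean in traffic flow theory?, \emph{Transportation Res. Part B} 24 (1990), 133--143.

\bibitem{BKM} P.~Biler, G.~Karch and R.~Monneau, Nonlinear diffusion of dislocation density and self-similar solutions, \emph{Comm. Math. Phys.} 294 (2010), 145--168.

\bibitem{BG} S.~Blandin and P.~Goatin, Well-posedness of a conservation law with non-local flux arising in traffic flow modeling, \emph{Numer. Math.} 132 (2016), 217--241.

\bibitem{CDKP} G.~M.~Coclite, N.~De~Nitti, A.~Keimer and L.~Pflug, On existence and uniqueness of weak solutions to nonlocal conservation laws with BV kernels, \emph{Z. Angew. Math. Phys.} 73 (2022), 241.

\bibitem{CCS} M.~Colombo, G.~Crippa and L.~V.~Spinolo, On multidimensional nonlocal conservation laws with $BV$ kernels, arXiv:2408.02423.

\bibitem{DFR} M.~Di~Francesco, S.~Fagioli and E.~Radici, Measure solutions, smoothing effect, and deterministic particle approximation for a conservation law with nonlocal flux, arXiv:2406.03837.

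\bibitem{GR} P.~Goatin and F.~Rossi, A traffic flow model with non-smooth metric interaction: well-posedness and micro-macro limit, \emph{Commun. Math. Sci.} 15 (2017), 261--287; arXiv:1510.04461.

\bibitem{Ka} T.~Kaluza, \"Uber die Koeffizienten reziproker Potenzreihen, \emph{Math. Z.} 28 (1928), 161--170.

\bibitem{KP} A.~Keimer and L.~Pflug, Existence, uniqueness and regularity results on nonlocal balance laws, \emph{J. Differential Equations} 263 (2017), 4023--4069.

\bibitem{KP26} A.~Keimer and L.~Pflug, Nonlocal approximation principle for entropy solutions of scalar conservation laws, arXiv:2605.00635.

\bibitem{RS} J.~Ridder and W.~Shen, Traveling waves for nonlocal models of traffic flow, \emph{Discrete Contin. Dyn. Syst.} 39 (2019), 4001--4040.

\bibitem{San} F.~Santambrogio, \emph{Optimal Transport for Applied Mathematicians}, Birkh\"auser, 2015.

\bibitem{SSV} R.~L.~Schilling, R.~Song and Z.~Vondra\v{c}ek, \emph{Bernstein Functions: Theory and Applications}, 2nd ed., De Gruyter, 2012.

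\end{thebibliography}

\end{document}
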